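\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{subsection}
\def\AA{{\mathbf A}}\def\CC{{\mathbf C}}\def\GG{{\mathbf G}}
\def\LL{{\mathbf L}}\def\NN{{\mathbf N}}\def\ZZ{{\mathbf Z}}
\def\un{{\mathbf 1}}
\def\cE{{\mathcal E}}\def\cH{{\mathcal H}}\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}\def\cT{{\mathcal T}}\def\cX{{\mathcal X}}
\def\cZ{{\mathcal Z}}
\def\SL{{\rm SL}}\def\SO{{\rm SO}}\def\DM{{\rm DM}}\def\MGL{{\rm MGL}}
\def\Hom{{\rm Hom}}\def\Mat{{\rm Mat}}\def\Sq{{\rm Sq}}
\DeclareMathOperator{\ord}{ord}
\def\tp#1{{}^{t}#1}

\begin{document}
\title{Motives of contact loci and castling transformations}
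\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{}
Write $m=r_1+r_2$ with $1\le r_1\le r_2$, and let $X_i=\Mat_{m,r_i}$ be the space of $m\times r_i$ matrices over a field $k$. By Grassmann duality, the maximal minors map $X_1$ and $X_2$ onto the same cone in a vector space $V$. A homogeneous polynomial $f$ of degree $d\ge1$ on $V$ therefore gives two polynomials, $f_1$ on $X_1$ and $f_2$ on $X_2$, called castling transforms of each other. Sato and Kimura \cite{SK} classified irreducible prehomogeneous vector spaces up to this operation. To use their list in the study of an invariant of singularities, one has to compare its values on $f_1$ and $f_2$.

\subsection{}
For $b$-functions the comparison is due to Shintani (see \cite{kimura}, and \cite{lorincz} for later developments), and for $p$-adic zeta functions to Igusa \cite{igusa}. Loeser \cite[Theorem 4.2 and Proposition 5.10]{loeser} treated the motivic zeta function of \cite{DL}, whose coefficients are the classes of the contact loci in a Grothendieck ring of varieties. With the normalization of \ref{zeta} below, his result reads
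\begin{equation}\label{old}
Z_{f_2}(T)=Z_{f_1}(T)\prod_{r_1<j\le r_2}\frac{1-\LL^{-j}}{1-\LL^{-j}T^d}.
\end{equation}
He deduced a relation between the Hodge spectra. His statement concerns prehomogeneous spaces, but his computation applies to any $f$.

An identity like (\ref{old}) controls only alternating sums of cohomology groups. The individual cohomology groups with compact support of contact loci have since become a subject of their own, through their relation with Floer theory proposed in \cite{BFLN}. They have been computed, for instance, for homogeneous isolated singularities \cite{dLPH}. For several families of prehomogeneous spaces, the cohomology of the Milnor fibre, which is the contact locus of order zero, is determined in \cite{damon}. We know of no earlier castling formula for the cohomology groups of contact loci.

\subsection{}
We prove that (\ref{old}) lifts to an \emph{isomorphism of Voevodsky motives} (Theorem \ref{MT}). The minus signs in the numerator become shifts, the geometric series become direct sums, and nothing cancels. The result holds for every $f$ and over every field, with integral coefficients (the characteristic being inverted if it is positive), and it takes monodromy into account. Over $\CC$ it gives each integral cohomology group with compact support of each contact locus of $f_2$, with its monodromy and mixed Hodge structure, in terms of those of $f_1$ (Corollary \ref{coh}). Taking Euler characteristics gives back the image of (\ref{old}) in the Grothendieck ring of motives.

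The proof of (\ref{old}) cuts a contact locus into strata according to the order of vanishing of the minors. This loses the information we want. For example, if $r_1=1$ and $f$ is a coordinate, the contact locus of order one, with leading coefficient $1$, is an affine space, while its two strata have total Betti number $3$. We proceed differently. We enlarge each $X_i$ by adding rows and columns, and show that every enlargement splits on the level of motives (Proposition \ref{step}). The two infinite enlargements are homotopy equivalent (Lemma \ref{sharp}), and it remains to cancel a common tensor factor. The homotopies are those of the Whitehead lemma in algebraic $K$-theory. The splitting uses the punctual Quot schemes which appear in Mitchell's filtration of the loop space of ${\rm SU}(s)$ \cite{mitchell}. Decompositions of a similar flavour are known for the Chow groups of Grassmannian flips \cite{jiang}.

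In Section \ref{gen} we treat several functions, parameters and ideals, and ask how far the formula can be lifted. In characteristic zero it holds for modules over algebraic cobordism. It fails for stable homotopy types, already for irreducible regular prehomogeneous vector spaces.

\section{Notations and conventions}

\subsection{Motives}\label{mot}
Set $R=\ZZ$ if $k$ has characteristic zero, and $R=\ZZ[1/p]$ if it has characteristic $p$. For a $k$-variety $S$, let $\DM(S)$ be the category of constructible cdh-motives over $S$ with coefficients in $R$ \cite{CD}. These categories are stable under the six operations, they agree with Voevodsky's for smooth $S$, and every object of $\DM(k)$ is dualizable. Our bases $S$ will be smooth.

We write $\un$ for the unit and $M_S(Y)$ for the homological motive of a smooth $S$-scheme $Y$. For $\pi$ smooth, $\pi_\sharp$ is the left adjoint of $\pi^*$. We set $\LL=\un(-1)[-2]$ and $M\{c\}=M\otimes\LL^{-c}$. Motives over $k$ are pulled back to $S$ without change of notation.

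The motivic cohomology $H^{\nu,q}(Y)=\Hom(M(Y),\un(q)[\nu])$ of a smooth variety vanishes for $q<0$. We have $H^{0,0}(k)=R$, $H^{\nu,0}(k)=0$ for $\nu\neq0$, and
\begin{equation}\label{van}
H^{\nu,q}(k)=0\qquad\text{for }\nu>q.
\end{equation}
The symmetry of $\un(1)\otimes\un(1)$ is the identity. By an affine bundle we mean a Zariski locally trivial fibration whose fibre is an affine space.

\subsection{Motives with supports}\label{pairs}
A \emph{pair} $(U,C)$ over $S$ consists of a separated $S$-scheme $U$ of finite type and a locally closed subset $C$ along which $U$ is smooth over $S$. Choose an open set $U^\circ$, smooth over $S$, which contains $C$ as a closed subset. We let $\Theta_S(U,C)$, or $\Theta(U,C)$, be the motive of the quotient sheaf $U^\circ/(U^\circ\setminus C)$. By excision it does not depend on $U^\circ$.

A morphism of pairs $(U',C')\to(U,C)$ is an $S$-morphism $\varphi:U'\to U$ such that $C'$ is an \emph{open} subset of $\varphi^{-1}(C)$. It induces a morphism $\Theta(U',C')\to\Theta(U,C)$. We use the following standard properties (\cite{MV}, \cite{CD}).
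\begin{enumerate}
\item[(a)] If $U$ has relative dimension $D$ and $\pi:C\to S$ is the projection, then $\Theta(U,C)\simeq\pi_!\un\{D\}$.
\item[(b)] $\Theta$ takes products of pairs to tensor products. It is unchanged when a pair is pulled back to an affine bundle over $U$. In particular it is $\AA^1$-homotopy invariant.
\item[(c)] For $C''$ closed in $C$ there is a functorial distinguished triangle
$\Theta(U,C\setminus C'')\to\Theta(U,C)\to\Theta(U,C'')\to{}$. We call its second arrow restriction.
\item[(d)] (Purity.) If $C\subset Y\subset U$, with $Y$ a subscheme which is smooth over $S$ and of codimension $c$ along $C$, then $\Theta(U,C)\simeq\Theta(Y,C)\{c\}$. This is compatible with products and with morphisms transverse to $Y$.
\end{enumerate}

The next lemma is well known, cf.\ \cite{williams}.

\begin{lem}\label{frames}
Let $E$ be a vector bundle of rank $s$ on a smooth variety $Q$, with trivialized determinant and vanishing Chern classes. Let $P\to Q$ be its $\SL_s$-torsor of frames. Then
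$$M_Q(P)\simeq\bigotimes_{2\le j\le s}\bigl(\un\oplus\un(j)[2j-1]\bigr),$$
and the augmentation $M_Q(P)\to\un$ is the projection onto the summand $\un$.
\end{lem}

\begin{proof}
Let $s\ge2$ and let $E^\times$ be the complement of the zero section. The triangle $M_Q(E^\times)\to\un\to\un\{s\}\to{}$ splits, since its second arrow is $c_s(E)$. Over $E^\times$, the quotient of $E$ by the tautological section satisfies the same hypotheses, and $P$ is an affine bundle over its torsor of frames. We conclude by induction and the projection formula.
\end{proof}

In particular, all summands of $M(\SL_s)$ other than $\un$ have the form $\un(q)[\nu]$ with $\nu>q$. Since $M(\GG_m)=\un\oplus\un(1)[1]$, it follows from (\ref{van}) that the augmentation induces a bijection
\begin{equation}\label{rigid}
\Hom(M(Y),M(\SL_s))\simeq\Hom(M(Y),\un)\quad\text{for }Y={\rm Spec}\,k\text{ or }\GG_m.
\end{equation}

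\subsection{A quotient category}\label{quot}
Let $\cN$ consist of the finite sums of morphisms of $\DM(S)$ of the form
$$M\longrightarrow M'(-q)[-\nu]\xrightarrow{\ {\rm id}\otimes\alpha\ }M',\qquad\alpha\in H^{\nu,q}(k),\quad q>0.$$
This is a two-sided ideal, stable under tensor products and pull-back. We write $\overline{\Hom}$ for morphisms modulo $\cN$. By \ref{mot}, over $k$ the group $\overline{\Hom}(\un(q)[\nu],\un(q')[\nu'])$ is $R$ if $(q,\nu)=(q',\nu')$, and is zero otherwise.

\begin{lem}\label{nil}
A morphism of $\DM(S)$ which is invertible modulo $\cN$ is invertible.
\end{lem}

\begin{proof}
It suffices to show that an endomorphism of $M$ lying in $\cN$ is nilpotent. Its $c$-th power is a sum of morphisms factoring through objects $M(-q)[-\nu]$ with $q\ge c$. Let $K\in\DM(k)$ be the dual of the direct image of $\underline{\Hom}(M,M)$. Then
$$\Hom(M,M(-q)[-\nu])=\Hom(K,\un(-q)[-\nu]).$$
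Now $K$ lies in the thick subcategory generated by finitely many Tate twists of motives of smooth varieties. So this group vanishes for all $\nu$ once $q$ is large.
\end{proof}

\section{The zeta function with coefficients in motives}

\subsection{}\label{zeta}
Let $\cL_n(X)$ be the scheme of jets modulo $t^{n+1}$ on a smooth variety $X$ of pure dimension $D$. For a function $g$ on $X$ and $n\ge0$, the contact locus is
$$\cX_n(g)=\{x\in\cL_n(X)\mid\ord_t g(x)=n\}.$$
The coefficient of $t^n$ in $g(x)$ defines $\bar g:\cX_n(g)\to\GG_m$. Its fibre over $1$ is denoted by $\cX^1_n(g)$. We set
$$\cZ_g(T)=\bigoplus_{n\ge0}\ \bar g_!\un_{\cX_n(g)}\otimes\LL^{-(n+1)D}\;T^n .$$
This is an $\NN$-graded object of $\DM(\GG_m)$, with $T$ recording the degree. (Motives of contact loci are also used as coefficients in \cite{CMI}.)

The Euler characteristic $[\pi:Y\to\GG_m]\mapsto[\pi_!\un]$ sends
$$Z_g(T)=\sum_{n\ge0}[\cX_n(g)/\GG_m]\,\LL^{-(n+1)D}T^n$$
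to the class of $\cZ_g(T)$. The series $Z_g$ is that of \cite[7.2]{loeser}, multiplied by $\LL^{-D}$ and with the term $n=0$ added. That term is needed for (\ref{old}) to hold.

Using only the jets with origin $0$ in a vector space $X$, one defines $\cZ_{g,0}(T)$. If $g$ is homogeneous of degree $\delta\ge1$, the substitution $x\mapsto tx$ gives
\begin{equation}\label{local}
\cZ_{g,0}(T)\simeq\LL^{-D}T^{\delta}\otimes\cZ_g(T).
\end{equation}

\subsection{Admissible sets}\label{adm}
We shall allow more general conditions on jets. Fix $N\ge0$, a vector space $V$ and a smooth variety $S$. For $C$ locally closed in $S\times\cL_N(V)$ and $a\ge0$, set
$$C_a=\{(\tau,y)\mid(\tau,t^ay)\in C\}.$$
Let $\Pi_a\simeq\AA^a$ be the space of monic polynomials of degree $a$ in $t$. We call $C$ \emph{admissible} if it does not meet $S\times\{0\}$ and if, for every $a\le N$, the condition $\chi=t^a$ defines an open subset of
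\begin{equation}\label{admset}
\{(\chi,\tau,y)\in\Pi_a\times S\times\cL_N(V)\mid(\tau,\chi y)\in C\}.
\end{equation}
In that case $C_a$ is empty for $a>N$. Every $C_b$ is again admissible: if $a+b\le N$ one pulls back along $\chi\mapsto t^b\chi$, and if $a+b>N$ the subset in question is empty.

\begin{lem}\label{crit}
Let $F_1,\dots,F_\ell$ be polynomials on $V$ without constant term, with coefficients in $\mathcal O(S)[t]$. If $\min_\lambda\ord_tF_\lambda$ takes a constant value $n\le N$ on $C$, then $C$ is admissible.
\end{lem}

\begin{proof}
Clearly $C$ misses $S\times\{0\}$. Write $F_\lambda(\chi y)=\chi G_\lambda(\chi,y)$ with $G_\lambda$ polynomial. On the set (\ref{admset}) we have $\ord_t\chi+\min_\lambda\ord_tG_\lambda=n$. Both terms are upper semicontinuous, so both are locally constant. Finally, $\chi=t^a$ if and only if $\ord_t\chi=a$.
\end{proof}

\section{Statement of the main result}

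\subsection{}\label{setup}
Let $m=r_1+r_2$ with $1\le r_1\le r_2$, and $X_i=\Mat_{m,r_i}$. We take for $V$ the space of functions of $z\in\Mat_{r_1,m}$ spanned by the maximal minors. The Pl\"ucker maps $h_i:X_i\to V$ are
$$h_1(x)(z)=\det(zx),\qquad h_2(x)(z)=\det\begin{pmatrix}z\\ \tp x\end{pmatrix}.$$
We lift the factor $(1-\LL^{-j})/(1-\LL^{-j}T)$ to the graded motive
$$\cE_j(T)=\bigl(\un\oplus\LL^{-j}[-1]\bigr)\otimes\bigoplus_{a\ge0}\LL^{-aj}\,T^a .$$

\begin{theorem}\label{MT}
Let $k$ be any field, let $f$ be any homogeneous polynomial of degree $d\ge1$ on $V$, and set $f_i=f\circ h_i$. There are isomorphisms of graded objects of $\DM(\GG_m)$
\begin{align}
\cZ_{f_2}(T)&\simeq\cZ_{f_1}(T)\otimes\bigotimes_{r_1<j\le r_2}\cE_j(T^d),\label{main}\\
\cZ_{f_2,0}(T)&\simeq\cZ_{f_1,0}(T)\otimes\bigotimes_{r_1<j\le r_2}\bigl(\LL^{-m}T^d\otimes\cE_j(T^d)\bigr).\label{mainloc}
\end{align}
\end{theorem}

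This is a special case of the following statement, in which no polynomial appears.

\begin{theorem}\label{GT}
Let $C\subset S\times\cL_N(V)$ be admissible. Then in $\DM(S)$
$$\Theta\bigl(S\times\cL_N(X_2),h_2^{-1}(C)\bigr)\simeq\bigoplus_{a,\varepsilon}\Theta\bigl(S\times\cL_N(X_1),h_1^{-1}(C_{|a|})\bigr)\{\omega(a,\varepsilon)\}[-|\varepsilon|].$$
The sum is over the families $a_j\in\NN$, $\varepsilon_j\in\{0,1\}$ indexed by $r_1<j\le r_2$, and $|a|=\sum a_j$, $|\varepsilon|=\sum\varepsilon_j$, $\omega(a,\varepsilon)=\sum j(a_j+\varepsilon_j)$.
\end{theorem}

Some hypothesis on $C$ is necessary: for $C=S\times\cL_N(V)$ the left hand side is $\un$.

\section{Proof of Theorems \ref{MT} and \ref{GT}}

\subsection{}\label{W}
For $1\le r\le m$ and $s\ge r$, set $W_s=\Mat_{m+s-r,s}$. We write its elements as $w=\binom{x}{\psi}$, where $x$ consists of the first $m$ rows. Block diagonal sums are denoted by $\oplus$. We consider polynomial maps $h:W_s\to V$, given for all $s\ge r$, such that
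\begin{equation}\label{ax}
\begin{split}
h\left(\begin{pmatrix}1_m&*\\0&\gamma'\end{pmatrix}w\,\gamma\right)&=\det\gamma'\,\det\gamma\;h(w),\\
h\begin{pmatrix}w&*\\0&\gamma\end{pmatrix}&=\det\gamma\;h(w)
\end{split}
\end{equation}
for all square matrices $\gamma,\gamma'$ of suitable sizes.

We need three examples. For $r=r_i$ we write $W_{i,s}$, so that $W_{i,r_i}=X_i$, and we extend the Pl\"ucker maps by
$$h_1(w)(z)=\det\begin{pmatrix}zx\\ \psi\end{pmatrix},\qquad h_2(w)(z)=\det\begin{pmatrix}z&0\\ \tp x&\tp\psi\end{pmatrix}.$$
The third example is $r=m=1$, $V=\AA^1$, $h=\det$.

The integer $N$ is fixed from now on. For $C$ admissible we set
$$\Theta_s(C)=\Theta\bigl(S\times\cL_N(W_s),h^{-1}(C)\bigr),$$
and we write $\Theta_{i,s}(C)$ in the first two examples. The map $w\mapsto w\oplus1$ induces the \emph{stabilization} $\Theta_s(C)\to\Theta_{s+1}(C)$.

\subsection{}\label{ops}
For $0\le a\le N$, let $U_{s,a}\subset\cL_N(\Mat_{s,s})$ be the subscheme defined by $\det\gamma\in\Pi_a$. Let $B_{s,a}$ be its closed subset $\det\gamma=t^a$. At a point of $B_{s,a}$, the tangent vector $\gamma\cdot{\rm diag}(u,0,\dots,0)$ changes the determinant by $t^au$, for any jet $u$. Hence $U_{s,a}$ is smooth of codimension $N+1-a$ along $B_{s,a}$. We set
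$$A_{s,a}=\Theta(U_{s,a},B_{s,a})\in\DM(k).$$
In particular $A_{s,0}=M(\cL_N(\SL_s))$.

Consider the multiplication $(w,\gamma)\mapsto w\gamma$, with $\gamma\in U_{s,a}$. By admissibility, $h^{-1}(C_a)\times B_{s,a}$ is open in the preimage of $h^{-1}(C)$. So we obtain morphisms
\begin{equation}\label{act}
\Theta_s(C_a)\otimes A_{s,a}\longrightarrow\Theta_s(C).
\end{equation}
In the same way we obtain products $A_{s,a}\otimes A_{s,a'}\to A_{s,a+a'}$ for $a+a'\le N$.

Let $B'_{s,a}\subset U_{s,a}$ be the subscheme on which the last row vanishes modulo $t^a$. On it $\det\gamma$ is monic of degree $a$ and divisible by $t^a$, hence equal to $t^a$. Dividing the last row by $t^a$ identifies $B'_{s,a}$ with $\cL_{N-a}(\SL_s)\times\AA^{as(s-1)}$. It is therefore smooth, of codimension $as$ in $U_{s,a}$. Restriction and purity give
$$\rho:A_{s,a}\longrightarrow M(B'_{s,a})\{as\}.$$

\begin{lem}\label{e}
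There is a morphism $e_{s,a}:\un\{as\}\to A_{s,a}$ such that $\rho\circ e_{s,a}$ is induced by the point $1_{s-1}\oplus t^a$ of $B'_{s,a}$.
\end{lem}

\begin{proof}
By (\ref{rigid}), it is enough to arrange that $\rho\circ e_{s,a}$, followed by the augmentation, is the identity of $\un\{as\}$.

Let $Q$ be the Quot scheme of submodules $\Lambda\subset k[t]^s$ of colength $a$. It is smooth of dimension $as$. The universal quotient $\cT$ is a vector bundle of rank $a$ on $Q$. The characteristic polynomial $\chi$ of $t$ on $\cT$ generates $\det\Lambda\subset\mathcal O_Q[t]$. The closed subset $Q_0=\{\chi=t^a\}$ is projective, and contains the point $\Lambda_*=k[t]^{s-1}\oplus t^ak[t]$. By \ref{pairs}(a) we have $\Theta(Q,Q_0)=\pi_*\un_{Q_0}\{as\}$. The unit of adjunction thus gives a section of the restriction
$$\Theta(Q,Q_0)\longrightarrow\Theta(Q,\{\Lambda_*\})\simeq\un\{as\}.$$

The exact sequences of vector bundles
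\begin{gather*}
0\to\Lambda/t\Lambda\to\mathcal O_Q[t]^s/t\Lambda\to\cT\to0,\\
0\to\cT\xrightarrow{\ t\ }\mathcal O_Q[t]^s/t\Lambda\to\mathcal O_Q^s\to0
\end{gather*}
show that the Chern classes of $\Lambda/t\Lambda$ vanish. Let $P\to Q$ be the scheme of bases of $\Lambda/t^{N+1}\Lambda$ whose exterior product is the generator $\chi$. It is an affine bundle over the $\SL_s$-torsor of frames of $\Lambda/t\Lambda$. By Lemma \ref{frames}, $M_Q(P)\to\un$ has a section. Tensoring with $\Theta_Q(Q,Q_0)$ and pushing forward to $k$ by $\pi_\sharp$, we find that $\Theta(P,P|_{Q_0})\to\Theta(Q,Q_0)$ has a section. Altogether we get a morphism $\un\{as\}\to\Theta(P,P|_{Q_0})$ whose composite with
$$\Theta(P,P|_{Q_0})\longrightarrow M(P|_{\Lambda_*})\{as\}\longrightarrow\un\{as\}$$
is the identity.

Writing the vectors of a basis as columns defines a morphism of pairs $\varphi:(P,P|_{Q_0})\to(U_{s,a},B_{s,a})$. The scheme $\varphi^{-1}(B'_{s,a})$ is defined by the condition $\Lambda\subset\Lambda_*$. This means $\Lambda=\Lambda_*$, since both quotients are locally free of rank $a$. Hence $\varphi^{-1}(B'_{s,a})=P|_{\Lambda_*}$ is smooth of codimension $as$, and $\varphi$ is transverse to $B'_{s,a}$. By \ref{pairs}(c) and (d), composing with $\Theta(\varphi)$ gives the required $e_{s,a}$.
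\end{proof}

\subsection{}
Let $s\ge2$ and $G=\cL_N(\SL_s)$. Let $\Omega=\cL_N(\AA^s\setminus\{0\})$ be the variety of rows of order zero. The last row defines a map $G\to\Omega$. It is a left torsor under the subgroup $G'$ of matrices with last row $(0,\dots,0,1)$, which is an affine bundle over $\SL_{s-1}$.

\begin{lem}\label{sigma}
There is a section $\sigma:M(\Omega)\to M(G)$ of the projection with the following property. Let $F$ be a smooth $S$-scheme with a right $G'$-action, and let $Z\subset F$ be a stable locally closed subset. Then the composite
$$\Theta(F,Z)\otimes M(\Omega)\xrightarrow{1\otimes\sigma}\Theta(F\times G,Z\times G)\longrightarrow\Theta(F\times^{G'}G,Z\times^{G'}G)$$
is an isomorphism.
\end{lem}

\begin{proof}
Over $\Omega$, the group $G$ is an affine bundle over the torsor of frames of the quotient of $\mathcal O^s_\Omega$ by a trivial line bundle. By Lemma \ref{frames}, the augmentation $M_\Omega(G)\to\un$ has a section $\sigma_\Omega$ in $\DM(\Omega)$. We let $\sigma$ be its image under $\pi_\sharp$. The composite in the statement is then the image under $\pi_\sharp$ of a morphism of $\DM(S\times\Omega)$, and it suffices to show that this morphism is invertible locally on $\Omega$.

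Cover $\Omega$ by the open sets $\Omega_l$ on which the $l$-th entry has order zero. Over $\Omega_l$ the torsor is trivial, and the quotient map becomes the action $F\times G'\times\Omega_l\to F\times\Omega_l$. The section $\sigma_\Omega$ becomes a morphism $M(\Omega_l)\to M(G')$ compatible with the augmentations. Since $\Omega_l$ is the product of $\GG_m$ with an affine space, (\ref{rigid}) shows that this morphism is induced by the constant map with value $1$. So the composite is the identity over $\Omega_l$.
\end{proof}

We have $M(\Omega)=\un\oplus\un(s)[2s-1]$. By (\ref{rigid}), the first component of $\sigma$ is the class of the identity matrix, and so is $e_{s,0}$. We denote the second component by
$$\xi_s:\un(s)[2s-1]\longrightarrow A_{s,0}.$$

\begin{prop}\label{step}
Let $s>r$ and let $C$ be admissible. Stabilization, followed by the action (\ref{act}) of $e_{s,a}$ and then of $\xi_s^\varepsilon$, defines an isomorphism
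$$\bigoplus_{0\le a\le N}\ \bigoplus_{\varepsilon\in\{0,1\}}\Theta_{s-1}(C_a)\{s(a+\varepsilon)\}[-\varepsilon]\xrightarrow{\ \sim\ }\Theta_s(C).$$
\end{prop}

\begin{proof}
Set $\mathcal W=S\times\cL_N(W_s)$ and $Z=h^{-1}(C)$. Let $v$ denote the last row of a matrix in $\mathcal W$. Let $Z^{\le a}$ be the open subset of $Z$ where $\ord_tv\le a$, and let $Z^a=Z^{\le a}\setminus Z^{\le a-1}$. By (\ref{ax}), $h$ vanishes when $v=0$. Hence $Z=Z^{\le N}$.

The two summands with index $a$ together form $K_a=\Theta_{s-1}(C_a)\otimes\un\{as\}\otimes M(\Omega)$. On $K_a$ our morphism is $1\otimes e_{s,a}\otimes\sigma$, followed by the morphism induced by
$$\varphi(w,\gamma,g)=(w\oplus1)\gamma g,\qquad\gamma\in U_{s,a},\quad g\in G.$$
The last row of this matrix has the same order as the last row of $\gamma$. For $\gamma\in B_{s,a}$ that order is at most $a$, with equality exactly on $B'_{s,a}$. So $K_a$ maps to $\Theta(\mathcal W,Z^{\le a})$. By induction on $a$ and the triangles \ref{pairs}(c), it is enough to prove that the resulting morphism $K_a\to\Theta(\mathcal W,Z^a)$ is invertible.

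Let $Y\subset\mathcal W$ be defined by $v\equiv0\bmod t^a$. It is smooth of codimension $as$. Its scheme-theoretic preimage under $\varphi$ is given by $\gamma\in B'_{s,a}$, so $\varphi$ is transverse to $Y$. By purity and Lemma \ref{e}, the morphism under study is the twist by $\{as\}$ of
\begin{equation}\label{lead}
\Theta_{s-1}(C_a)\otimes M(\Omega)\xrightarrow{1\otimes\sigma}\Theta_{s-1}(C_a)\otimes M(G)\longrightarrow\Theta(Y,Z^a),
\end{equation}
where the second arrow is induced by $(w,g)\mapsto(w\oplus t^a)g$.

Let $F\subset\mathcal W$ be defined by $v=(0,\dots,0,1)$, and $\mathcal W^0\subset\mathcal W$ by $\ord_tv=0$. The last map factors as
$$S\times\cL_N(W_{s-1})\times G\longrightarrow F\times G\longrightarrow F\times^{G'}G=\mathcal W^0\longrightarrow Y.$$
We give the first four spaces the supports defined by $C_a$. The first arrow is $w\mapsto w\oplus1$. It is the zero section of a trivial vector bundle, on whose fibres $h$ is constant by (\ref{ax}). The last arrow multiplies the last row by $t^a$. It is an affine bundle over the open set $\ord_tv=a$ of $Y$, and by (\ref{ax}) the preimage of $Z^a$ is $h^{-1}(C_a)\cap\mathcal W^0$. Both arrows therefore induce isomorphisms on $\Theta$. So (\ref{lead}) is invertible by Lemma \ref{sigma}.
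\end{proof}

We now compute modulo the ideal $\cN$ of \ref{quot}. Set
$$\bar A_{s,a}=\bigoplus_{q,\nu}\overline{\Hom}(\un(q)[\nu],A_{s,a}).$$
Transposition of matrices induces an automorphism of $A_{s,a}$, hence of $\bar A_{s,a}$.

\begin{lem}\label{rel}
Let $s\ge2$. Modulo $\cN$ we have $\xi_s^2=0$, and $e_{s,a}e_{s,a'}\in R\,e_{s,a+a'}$ for $a+a'\le N$. Transposition multiplies each of $e_{s,a}$ and $\xi_s$ by a unit of $R$.
\end{lem}

\begin{proof}
Take $h=\det$, $S={\rm Spec}\,k$ and $C=\{t^a\}$, which is admissible by Lemma \ref{crit}. By purity, $\Theta_s(C)=A_{s,a}\{N+1-a\}$. The set $C_b$ is empty for $b>a$. For $b\le a$ it is an affine space of dimension $b$, so that $\Theta_1(C_b)=\un\{N+1-b\}$. Iterating Proposition \ref{step} and setting $a_1=a-b$, we find
$$A_{s,a}\simeq\bigoplus_{a_1+\dots+a_s=a}\ \bigoplus_{J\subset\{2,\dots,s\}}\un\Bigl\{\sum_{j}ja_j+\sum_{j\in J}j\Bigr\}[-|J|].$$
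In this sum $\un\{as\}$ occurs exactly once. For $a=0$, the object $\un\{s\}[-1]$ occurs exactly once, and $\un\{2s\}[-2]$ does not occur. By \ref{quot}, the corresponding homogeneous components of $\bar A_{s,a}$ are $R$, $R$ and $0$. The morphisms $e_{s,a}$ and $\xi_s$ have left inverses, so they generate the first two. All the assertions follow.
\end{proof}

\subsection{}\label{htp}
We turn to the comparison of the two sides. Two morphisms from a scheme to $\cL_N(W_s)$ are called \emph{$h$-homotopic}, written $\sim$, if they are joined by a chain of $\AA^1$-homotopies along which $h$ is constant. Our supports are preimages under $h$, so $h$-homotopic morphisms of pairs have the same effect on $\Theta$. Special linear groups over $k$ are generated by elementary matrices. Hence the operations in the first line of (\ref{ax}), with constant matrices and $\det\gamma=\det\gamma'=1$, are $h$-homotopic to the identity.

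Let $\{i,i'\}=\{1,2\}$, $\eta_1=(-1)^{m+1}$ and $\eta_2=1$. For $w=\binom x\psi$ in $W_{i,s}$, define
$$w^\dagger=\begin{pmatrix}1_m&0\\ \eta_i\,\tp x&\tp\psi\end{pmatrix}\in W_{i',\,s+r_{i'}}.$$

\begin{lem}\label{sharp}
We have $h_{i'}(w^\dagger)=h_i(w)$, $(w\oplus\gamma)^\dagger=w^\dagger\oplus\tp\gamma$, and $w^{\dagger\dagger}\sim w\oplus1_m$.
\end{lem}

\begin{proof}
For $i=2$ the first identity is the definition of $h_2$. For $i=1$, row reduction gives
$$h_2(w^\dagger)(z)=\det\begin{pmatrix}z&0\\1_m&\eta_1x\\0&\psi\end{pmatrix}=(-1)^{mr_1}\det\begin{pmatrix}-\eta_1zx\\ \psi\end{pmatrix}=h_1(w)(z).$$
The second identity is clear. For the third, we have
$$w^{\dagger\dagger}=\begin{pmatrix}1_m&0\\ \eta_{i'}1_m&\eta_ix\\0&\psi\end{pmatrix}
\sim\begin{pmatrix}0&-\eta_1x\\ \eta_{i'}1_m&\eta_ix\\0&\psi\end{pmatrix}
\sim\begin{pmatrix}0&-\eta_1x\\ \eta_{i'}1_m&0\\0&\psi\end{pmatrix}.$$
The two steps are a unipotent row operation and a unipotent column operation as in (\ref{ax}). Each is joined to the identity by scaling its off-diagonal block.

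The last matrix equals $(1_m\oplus g')(w\oplus1_m)g$ for constant signed permutation matrices $g,g'$. Since $h_i$ has been preserved, $\det g\det g'=1$. Changing the signs of both the last row and the last column fixes $w\oplus1_m$, so we may assume that $\det g=\det g'=1$. We conclude by \ref{htp}.
\end{proof}

\subsection{}\label{Phi}
Iterating Proposition \ref{step} identifies the right hand side of Theorem \ref{GT} with $\Theta_{1,r_2}(C)$. It also exhibits $\Theta_{2,r_2}(C)$, which is the left hand side, as a direct summand of $\Theta_{2,2r_2}(C)$, with a specified complement. Let ${\rm pr}$ be the corresponding projection. We shall prove that
$$\Phi:\Theta_{1,r_2}(C)\xrightarrow{\ \dagger\ }\Theta_{2,2r_2}(C)\xrightarrow{\ {\rm pr}\ }\Theta_{2,r_2}(C)$$
is an isomorphism. Fix an object $K$ of $\DM(S)$ and consider the additive functor
$$H(M)=\bigoplus_{q,\nu}\overline{\Hom}(K(q)[\nu],M).$$
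By Lemma \ref{nil} and Yoneda's lemma, it suffices to show that $H(\Phi)$ is bijective for every $K$. Set
$$\cH_i(C)=\varinjlim_sH(\Theta_{i,s}(C)).$$
By Lemma \ref{sharp}, the maps $\dagger$ commute with stabilization and induce mutually inverse isomorphisms between $\cH_1(C)$ and $\cH_2(C)$. The same holds for each $C_a$.

\subsection{}\label{stab}
An element $c\in\bar A_{s,a}$ defines, through the map $(w,\gamma)\mapsto w\oplus\gamma$, an operator $u\mapsto u\cdot c$ from $\cH_i(C_a)$ to $\cH_i(C)$. To see that it is well defined, and to compute with it, we use the homotopies
\begin{gather*}
w\oplus\gamma\oplus\gamma'\oplus1\sim w\oplus\gamma'\oplus\gamma\oplus1,\\
w\gamma\oplus1_s\sim w\oplus\gamma,\qquad w\oplus\gamma\gamma'\oplus1_s\sim w\oplus\gamma\oplus\gamma'.
\end{gather*}
In the second line $\gamma$ and $\gamma'$ have size $s$. The first homotopy comes from conjugating $\gamma\oplus\gamma'\oplus1$ by a signed permutation matrix of determinant one. For the second, write $w\gamma\oplus1_s=(w\oplus1_s)(\gamma\oplus1_s)$, and conjugate $\gamma\oplus1_s$ into $1_s\oplus\gamma$ by an element of $\SL_{2s}(k)$. The third is obtained in the same way.

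The first homotopy shows that the operators pass to the limit, and that homogeneous ones commute up to sign. The second shows that in the limit they agree with the action (\ref{act}). The third gives $(u\cdot c)\cdot c'=u\cdot(cc')$ for $c\in\bar A_{s,a}$, $c'\in\bar A_{s,a'}$ and $a+a'\le N$. If $a+a'>N$, the source $\cH_i(C_{a+a'})$ is zero.

Iterating Proposition \ref{step} and passing to the limit, we obtain
\begin{equation}\label{free}
\cH_i(C)=\bigoplus_{a,\varepsilon}H\bigl(\Theta_{i,r_i}(C_{|a|})\bigr)\cdot\prod_{j>r_i}e_{j,a_j}\xi_j^{\varepsilon_j}.
\end{equation}
Here $(a_j,\varepsilon_j)_{j>r_i}$ runs over the families with finite support, and each monomial is injective on the group to its left. The terms with $(a_j,\varepsilon_j)=(0,0)$ for all $j>s$ make up $H(\Theta_{i,s}(C))$.

\subsection{}
We can now finish the proof of Theorem \ref{GT}. For both $i=1$ and $i=2$, set
$$I_i=\sum_{j>r_2}\ \sum_{(b,\delta)\ne(0,0)}\cH_i(C_b)\cdot e_{j,b}\,\xi_j^{\delta}\ \subset\ \cH_i(C),$$
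where $0\le b\le N$ and $\delta\in\{0,1\}$. We claim that $I_i$ is the sum of those terms of (\ref{free}) for which $(a_j,\varepsilon_j)\ne(0,0)$ for some $j>r_2$.

These terms lie in $I_i$ because the operators commute up to sign. Conversely, expand $\cH_i(C_b)$ by (\ref{free}) and multiply a monomial by $e_{j,b}\xi_j^\delta$. By Lemma \ref{rel}, the result is either zero or a multiple of the monomial in which $(a_j,\varepsilon_j)$ is replaced by $(a_j+b,\varepsilon_j+\delta)\neq(0,0)$. This proves the claim.

It follows that
$$\cH_i(C)=H(\Theta_{i,r_2}(C))\oplus I_i\qquad(i=1,2),$$
and that $H({\rm pr})$ is induced by the projection along $I_2$. By Lemma \ref{sharp} we have $(u\cdot c)^\dagger=u^\dagger\cdot\tp c$. So the last assertion of Lemma \ref{rel} shows that $\dagger$ maps $I_1$ onto $I_2$. Thus $H(\Phi)$ is the composite of the bijections
$$H(\Theta_{1,r_2}(C))\simeq\cH_1(C)/I_1\simeq\cH_2(C)/I_2\simeq H(\Theta_{2,r_2}(C)).$$
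This proves Theorem \ref{GT}.\qed

\subsection{}\label{ded}
To deduce Theorem \ref{MT}, take $S=\GG_m$, $N=n$ and
$$C=\{(\tau,y)\mid f(y)\equiv\tau t^n\bmod t^{n+1}\}.$$
This set is admissible by Lemma \ref{crit}. By homogeneity, $C_a$ is empty if $ad>n$, and otherwise it is defined by $f(y)\equiv\tau t^{n-ad}\bmod t^{n-ad+1}$. By \ref{pairs}(a) and (b), $\Theta_{i,r_i}(C_a)$ is the coefficient of $T^{n-ad}$ in $\cZ_{f_i}(T)$. So Theorem \ref{GT} gives the part of degree $n$ of (\ref{main}). Then (\ref{mainloc}) follows from (\ref{local}), since $f_i$ has degree $r_id$.\qed

\section{Applications to cohomology and to the Milnor fibre}

\subsection{}
In this section $k=\CC$. By homogeneity, $\bar f_i:\cX_n(f_i)\to\GG_m$ is a locally trivial fibration for the usual topology. Hence $H^l_c(\cX_n^1(f_i),\ZZ)$ carries a monodromy operator.

The Betti realization \cite{ayoub} sends $\bar f_{i!}\un$ to $R\bar f_{i!}\ZZ$. With rational coefficients it lifts to mixed Hodge modules, compatibly with the six operations \cite{tubach}. Realizing (\ref{main}) and taking stalks at $1$ gives the following.

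\begin{cor}\label{coh}
For all $n\ge0$ and all $l$ there is an isomorphism
$$H^l_c(\cX^1_n(f_2),\ZZ)\simeq\bigoplus_{a,\varepsilon}H_c^{\,l-2\kappa-|\varepsilon|}\bigl(\cX^1_{n-d|a|}(f_1),\ZZ\bigr)(-\kappa)$$
compatible with monodromy and mixed Hodge structures. The sum is as in Theorem \ref{GT}, with $d|a|\le n$, and
$$\kappa=(n+1)mr_2-(n-d|a|+1)mr_1-\omega(a,\varepsilon).$$
In particular, $H_c^*(\cX_n^1(f_1),\ZZ)$ is a direct summand of $H_c^*(\cX_n^1(f_2),\ZZ)$, up to shift and twist.\qed
\end{cor}

The Milnor fibre of $f_i$ at the origin is the smooth variety $F_i=f_i^{-1}(1)=\cX_0^1(f_i)$. Poincar\'e duality turns the case $n=0$ into the next statement. Its Euler characteristic is the relation between Hodge spectra in \cite[Corollary 6.8]{loeser}.

\begin{cor}
There is an isomorphism of graded groups
$$H^*(F_2,\ZZ)\simeq H^*(F_1,\ZZ)\otimes{\textstyle\bigwedge}(u_{r_1+1},\dots,u_{r_2})$$
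compatible with monodromy and mixed Hodge structures. The class $u_j$ has degree $2j-1$, Hodge type $(j,j)$ and trivial monodromy.\qed
\end{cor}

\begin{example}
Let $\Delta_q$ be the hyperdeterminant of format $2\times q\times(q+1)$. It is the basic relative invariant of $\CC^2\otimes\CC^q\otimes\CC^{q+1}$, and has degree $q(q+1)$. For $q\ge2$ it is, suitably normalized, the castling transform of $\Delta_{q-1}$, with $r_1=q-1$, $r_2=q+1$ and $d=q$. Up to dummy variables, the determinant $\Delta_1$ is the castling transform of a coordinate on $\AA^3$. Therefore
$$\cZ_{\Delta_q}(T)\simeq\Bigl(\bigoplus_{a\ge0}\LL^{-a-1}T^a\Bigr)\otimes\cE_2(T)\otimes\bigotimes_{2\le j\le q}\cE_j(T^j)\otimes\cE_{j+1}(T^j).$$
So the cohomology with compact support of every $\cX^1_n(\Delta_q)$ is torsion free, is a direct sum of Tate Hodge structures, and has trivial monodromy. The formula gives all its Betti numbers.
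\end{example}

\section{The general case}\label{gen}

\subsection{Several functions, parameters and ideals}
Let $Y$ be a smooth variety of pure dimension. Let $f=(f^{(1)},\dots,f^{(\ell)})$ be functions on $Y\times V$, homogeneous on $V$ of degrees $d=(d_1,\dots,d_\ell)\ne0$. Let $f_i$ be the pull-back of $f$ to $Y\times X_i$. Prescribing the orders $n\in\NN^\ell$ of the $\ell$ functions defines, as in \ref{zeta}, an $\NN^\ell$-graded object $\cZ_{f_i}(T_1,\dots,T_\ell)$ of $\DM(\GG_m^\ell)$. Then (\ref{main}) holds, with $T^d=\prod T_\lambda^{d_\lambda}$.

Indeed, take $N\ge\max n_\lambda$ and $S=\GG_m^\ell\times\cL_N(Y)$, and define $C$ by the congruences $f^{(\lambda)}\equiv\tau_\lambda t^{n_\lambda}\bmod t^{n_\lambda+1}$. Lemma \ref{crit}, applied to one function of positive degree, shows that $C$ is admissible. One argues as in \ref{ded} and applies $\pi_\sharp$ for $\pi:S\to\GG_m^\ell$. When $Y$ is a point, this lifts \cite[Theorem 7.4]{loeser}. In the same way, Lemma \ref{crit} and Theorem \ref{GT} give (\ref{main}) in $\DM(k)$ for the contact loci of an ideal generated by forms of one degree $d\geq 1$ on $V$.

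\subsection{Other cohomology theories}
The quotient sheaves of \ref{pairs} define objects of the stable motivic homotopy category. So they define modules over the algebraic cobordism spectrum $\MGL$, which represents the universal oriented cohomology theory.

\begin{theorem}\label{MGL}
If $k$ has characteristic zero, Theorems \ref{MT} and \ref{GT} hold in the category of $\MGL$-modules over the base.
\end{theorem}

\begin{proof}
Lemmas \ref{frames}, \ref{e}, \ref{sigma} and Proposition \ref{step} use only the six operations, Thom isomorphisms, Chern classes and the vanishing (\ref{van}). All of these are available for $\MGL$-modules, the last one because $\MGL$ is connective for the homotopy $t$-structure \cite[Corollary 3.9]{hoyois}. Hence $\Phi$ is defined as in \ref{Phi}, and we have to show that its cone $K$ is zero.

Modules over the motivic cohomology spectrum $H\ZZ$ are the same as motives \cite[Theorem 3.1]{CD}. Extension of scalars along $\MGL\to H\ZZ$ takes $\Phi$ to the morphism of \ref{Phi}, for some choice of the $e_{s,a}$ and $\sigma$. Thus $H\ZZ\otimes_{\MGL}K=0$.

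Let $K_x$ be the restriction of $K$ to a point $x$ of the scheme $S$. Being compact, it is $c$-connective for some $c$. By the Hopkins--Morel--Hoyois theorem \cite{hoyois}, $H\ZZ=\MGL/(a_1,a_2,\dots)$ with $a_j$ of bidegree $(2j,j)$. So the fibre $J$ of $\MGL\to H\ZZ$ is $1$-connective, and $K_x\simeq J\otimes_{\MGL}K_x$ is $(c+1)$-connective. By iteration and left completeness \cite[Corollary 2.4]{hoyois}, $K_x=0$. By continuity and localization, a compact object which vanishes at all points is zero.
\end{proof}

One would like to go on to the sphere spectrum, with the Tate motives replaced by suitable spectra. Over $\CC$, the constant term of such a formula would give an equivalence $\Sigma^\infty F_{2+}\simeq K\wedge\Sigma^\infty F_{1+}$ for some topological spectrum $K$. This is impossible in general.

\begin{prop}
Let $m=5$, $r_1=2$, $r_2=3$ and $f_i(x)=\det(\tp x\,x)$. These are the basic relative invariants of the irreducible regular prehomogeneous vector spaces $(\SO_5\times{\rm GL}_{r_i},X_i)$, and they are castling transforms of each other. There is no spectrum $K$ with $\Sigma^\infty F_{2+}\simeq K\wedge\Sigma^\infty F_{1+}$.
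\end{prop}

\begin{proof}
By the Cauchy--Binet formula, $f$ is the sum of the squares of the Pl\"ucker coordinates. Let $E$ be the tautological plane bundle on $Y=\SO_5/(\SO_2\times\SO_3)$. Then $F_1$ and $F_2$ are the bundles of frames of determinant one of $E$ and of $E^\perp$.

The space $Y$ has the homotopy type of the Grassmannian of oriented planes in $\mathbf R^5$, that is, of a smooth projective quadric threefold. Its cohomology is concentrated in even degrees, and the square of the hyperplane class $\zeta$ is divisible by $2$. Topologically $E\simeq\mathcal O(1)\oplus\mathcal O(-1)$, so $c(E)=1-\zeta^2$. Hence $c(E)\equiv c(E^\perp)\equiv1\bmod2$.

From now on coefficients are in $\ZZ/2$. The generators of the cohomology of the fibres transgress to the Chern classes, so the Leray--Hirsch theorem gives $H^*(F_i)\simeq H^*(Y)\otimes H^*({\rm SU}(r_i))$. In particular $H^3(F_i)$ is one-dimensional.

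The operation $\Sq^2$ is non-zero on $H^3(F_2)$, as one sees by restricting to the fibre ${\rm SU}(3)$. It is zero on $H^3(F_1)$. Indeed, $F_1$ is homotopy equivalent to the sphere bundle of $E$, and the coboundary to the cohomology of the Thom space is injective in odd degrees. It sends the generator of $H^3(F_1)$ to the Thom class $\theta$, and $\Sq^2\theta=c_1(E)\theta=0$.

If $K$ existed, the K\"unneth formula would force $H^*(K)$ to be one-dimensional in degrees $0$ and $5$, and zero elsewhere. By the Cartan formula, $\Sq^2$ would then vanish on $H^3(F_2)$. This is a contradiction.
\end{proof}

\end{document}
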